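# Decay of Pair Correlations and the Critical Temperature of Electron–Ion Systems with Arbitrary Ionic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tight-binding electrons coupled to quantum ions of mass $M$. The ionic potential is arbitrary, and the coupling may be strong, nonlinear and of long range. We represent the thermal state by a path integral over the ionic coordinates and expand the electronic Green function in self-avoiding walks. This yields exponential decay of the off-diagonal correlations of all orders above an explicit temperature. As an application, we bound the superconducting transition temperature by a multiple of $(I^2/M)^{1/3}$, where $I$ is the deformation potential. The bound does not depend on the force constants, and the bandwidth enters only through a logarithm.

## 1 Introduction

The subject of this paper is the largest temperature at which the motion of ions can make electrons superconducting. We treat the many-body Hamiltonian of tight-binding electrons and quantum ions in any dimension. Let $n$ be the number of orbitals per cell, $t$ the size of the hopping and $M$ the ionic mass. Let $I$ be the largest rate at which the electronic Hamiltonian changes when the ions are displaced. We prove that

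$$
T_c\le C\,T_*\Big(\log\big(2n(1+t/T_*)\big)\Big)^{1/3},\qquad T_*=\Big(\frac{nI^2}{M}\Big)^{1/3},\tag{1.1}
$$

where $C$ depends only on the dimension. Neither the ionic potential nor the filling enters. Hence (1.1) also holds in the presence of polarons, charge density waves, soft modes and disorder.

Whether phonon-mediated pairing has a maximal temperature has been debated since the work of McMillan [McM68] and of Cohen and Anderson [CA72]. In Migdal–Eliashberg theory, $T_c$ grows at strong coupling like $(\rho_FI^2/M)^{1/2}$, where $\rho_F$ is the density of states [AD75]. Rigorous bounds for the Eliashberg equations are given in [KAY25, Ren26]. These equations are, however, an approximation which is expected to fail at strong coupling. For this reason Esterlis, Kivelson and Scalapino [EKS18] proposed that $T_c$ cannot exceed a fixed fraction of the phonon frequency. Hofmann, Chowdhury, Kivelson and Berg [HCKB22] then found a model with many orbitals in which, by a large-$n$ analysis, this ratio is unbounded. This left open whether any property of the ions limits $T_c$ in general. The general results for Hamiltonians, such as [KT92, HVR19], rest on the electronic kinetic energy and do not involve the ionic mass.

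Inequality (1.1) answers this question for electrons that interact only through the ions, including the model of [HCKB22]. We do not treat the Coulomb repulsion between electrons. Nor do we prove the stronger bound of [EKS18] for the special models in which it is expected to hold, see Remark 4.4.

The scale $T_*$ has a simple origin. For frozen ions, the inverse of the electronic Green function is bounded away from zero by $\pi T$. During the imaginary time $1/T$, an ion moves by about $(MT)^{-1/2}$, whatever forces act on it. The resulting change $I(MT)^{-1/2}$ of the electronic Hamiltonian is smaller than $T$ when $T^3>I^2/M$. The difficulty lies in the rare large displacements, which can make the Green function arbitrarily large. We arrange the expansion so that the Green function appears only through its minors, which are always square integrable.

The proof draws on several known ideas. The determinant representation is that of [BSS81], and the use of its positivity follows [Wei83, VW84]. The estimate on the ionic motion is a form of Gaussian domination [DLS78], applied in the time direction. We also use the Combes–Thomas method [CT73] and the self-avoiding walk expansion of [Fee48, And58].

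In Section 2, we introduce the model and its path integral, and state the decay of correlations in Theorem 2.3 and Corollary 2.4. Section 3 contains the proofs. In Section 4, we deduce (1.1) and discuss examples. A trace inequality and a determinant expansion are proved in Appendices A and B.

### General Notation

We set $\hbar=k_B=1$ and $\beta=1/T$. The symbol $|\cdot|$ denotes the maximum norm on $\mathbb Z^d$ and the Euclidean norm on $\mathbb R^\nu$. Operator and trace norms are written $\|\cdot\|$ and $\|\cdot\|_1$. The letter $C$ stands for constants which depend only on $d$.

## 2 Model and Results

### 2.1 Electrons Coupled to Quantum Ions

Let $\Lambda\subset\mathbb Z^d$ be a finite set of cells, each carrying $n$ orbitals. We write $x(a)$ for the cell of an orbital $a$, and $\mathfrak h$ for the space with orthonormal basis $(\delta_a)$ indexed by the orbitals. Let $\mathcal F$ be the fermionic Fock space over $\mathfrak h$. We identify the Fock space of both spin directions with $\mathcal F\otimes\mathcal F$. The ionic coordinates form a vector $q\in\mathbb R^\nu$, where $\nu$ is arbitrary. On $L^2(\mathbb R^\nu;\mathcal F\otimes\mathcal F)$ we consider

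$$
H=-\frac1{2M}\Delta_q+V(q)+\sum_{a,b}\Big(K(q)_{ab}\,c^*_{a\uparrow}c_{b\uparrow}+\overline{K(q)_{ab}}\,c^*_{a\downarrow}c_{b\downarrow}\Big).\tag{2.1}
$$

The two spin directions are thus related by time reversal. The chemical potential is part of $K$, and unequal masses can be made equal by rescaling coordinates. Put $\Lambda_z=\{x\in\Lambda:|x-z|\le1\}$, and let $K(q)_{xy}$ be the $n\times n$ block of $K(q)$ between the cells $x$ and $y$.

**Hypothesis A.** There are $I>0$ and $t\ge0$ such that the following holds.

1. $V$ is real and continuous, and $V(q)/|q|\to\infty$ as $|q|\to\infty$.
2. $K(q)=K_*+\sum_{z\in\Lambda}K_z(q)$ with Hermitian matrices $K_*$ and $K_z(q)$. The matrix $K_z(q)$ has entries only between orbitals in $\Lambda_z$, and for all $q,q'$
$$\sum_{z\in\Lambda}\|K_z(q)-K_z(q')\|^2\le I^2|q-q'|^2 .$$
3. $\sum_{y\ne x}e^{|x-y|}\|K(q)_{xy}\|\le t$ for all $x$ and $q$.

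The growth condition on $V$ serves only to define the finite system, and our estimates do not depend on it. The diagonal blocks of $K$ need not be bounded, and $K_z$ may depend on all ionic coordinates.

**Lemma 2.1.** *Assume Hypothesis A. Then the quadratic form of (2.1) defines a selfadjoint operator, and $Z=\operatorname{tr}e^{-\beta H}$ is finite.*

*Proof.* The last term of (2.1) grows at most linearly in $q$. The total potential is therefore bounded below by $|q|$ minus a constant, and the claim follows from the min–max principle. ∎

We write $\langle O\rangle=Z^{-1}\operatorname{tr}(Oe^{-\beta H})$.

### 2.2 Path Integral Representation

Let $\mathcal W$ be the measure on continuous loops $q:[0,\beta]\to\mathbb R^\nu$ obtained as follows. We take the unnormalized Brownian bridge measure of $-\Delta/2M$, integrate over the base point and multiply by $\exp(-\int_0^\beta V(q_\tau)d\tau)$.

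For a given loop, let $u(\tau)$ solve $u'=-K(q_\tau)u$ with $u(0)=1$, and set $B=u(\beta)$. If $\det(1+B)\ne0$, the operator $D=\partial_\tau+K(q_\tau)$ with antiperiodic boundary conditions is invertible on $L^2([0,\beta];\mathfrak h)$. Its inverse has the kernel

$$
G(\tau,\sigma)=\begin{cases}u(\tau)(1+B)^{-1}u(\sigma)^{-1},&\tau>\sigma,\\[2pt] -u(\tau)B(1+B)^{-1}u(\sigma)^{-1},&\tau\le\sigma.\end{cases}
$$

By a *minor of order $k$* we mean a function of the loop of the form

$$
\mathfrak m=\det\big[G(\tau_i,\sigma_j)_{a_ib_j}\big]_{i,j=1}^k ,\tag{2.2}
$$

where the times and orbitals do not depend on the loop. For $k=0$ we put $\mathfrak m=1$. We set

$$
d\mathbb P=Z^{-1}|\det(1+B)|^2\,d\mathcal W,\qquad \|f\|_{\mathbb P}=\mathbb E\big[|f|^2\big]^{1/2},
$$

where $\mathbb E$ is the integral with respect to $\mathbb P$. The correlations of interest are those of the monomials

$$
O=c^*_{b_1s_1}\cdots c^*_{b_ks_k}\,c_{a_ks'_k}\cdots c_{a_1s'_1},\qquad s_j,s_j'\in\{\uparrow,\downarrow\}.\tag{2.3}
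$$

**Lemma 2.2.** *Assume Hypothesis A. Then $\mathbb P$ is a probability measure, and $\langle O\rangle=0$ unless $O$ conserves the number of electrons of each spin. If it does, and if $\det(1+B)\neq0$ holds $\mathcal W$-almost everywhere, then*

$$\langle O\rangle=\pm\,\mathbb E\big[\mathfrak m_\uparrow\,\overline{\mathfrak m_\downarrow}\big].$$

*Here $\mathfrak m_s$ is the minor of $G(0,0)$ whose rows and columns are the orbitals of the annihilation and creation operators of spin $s$.*

### 2.3 Decay of Off-Diagonal Correlations

We introduce the thermal length $\ell=1+t/T$ and state the main result.

**Theorem 2.3.** *There is a constant $C_0$, depending only on $d$, with the following property. Assume Hypothesis A and*

$$
T^3\ge C_0\,\frac{nI^2}{M}\,\log(2n\ell).\tag{2.4}
$$

*Then every minor (2.2) satisfies $\|\mathfrak m\|_{\mathbb P}\le1$. If $|x(a_1)-x(b_j)|\ge r$ for all $j$, then*

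$$
\|\mathfrak m\|_{\mathbb P}\le Ck\,\ell^d\,e^{-r/(8\ell)}.
$$

Let $\varrho^{(2)}$ be the two-particle density matrix, whose entries are the expectations of (2.3) for $k=2$. Off-diagonal long-range order in the sense of Yang [Yan62] means that $\|\varrho^{(2)}\|$ grows in proportion to the volume. The next corollary excludes this for every pairing symmetry. It also excludes the condensation of larger groups of electrons.

**Corollary 2.4.** *Assume Hypothesis A and (2.4). Suppose that in (2.3) we have $|x(a_1)-x(b_j)|\ge r$ for all $j$ with $s_j=s_1'$. Then*

$$
|\langle O\rangle|\le Ck\,\ell^d\,e^{-r/(8\ell)}.
$$

*Moreover, $\|\varrho^{(2)}\|\le Cn^2\ell^{4d}$.*

*Proof.* Replacing $K$ by $K-\mu$ changes neither $I$ nor $t$, and replaces $B$ by $e^{\beta\mu}B$. For each loop, $\det(1+e^{\beta\mu}B)$ vanishes for only finitely many real $\mu$. By Fubini's theorem, the last assumption of Lemma 2.2 thus holds for almost every $\mu$. Since $\langle O\rangle$ is continuous in $\mu$, we may impose that assumption.

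The first claim now follows from the Cauchy–Schwarz inequality and Theorem 2.3. For the second, put $g_{ab}=\|G(0,0)_{ab}\|_{\mathbb P}$. By Lemma 2.2, an entry of $\varrho^{(2)}$ is at most $g_{a_1b_1}g_{a_2b_2}+g_{a_1b_2}g_{a_2b_1}$ in modulus. By Theorem 2.3, the row and column sums of $g$ are at most $Cn\ell^{2d}$. Schur's test completes the proof. ∎

## 3 Proofs

Replacing $H$ by $H/T$ replaces $(I,M,t)$ by $(I/T,MT,t/T)$. We may therefore assume that $T=1$. We abbreviate

$$
\varepsilon=\frac{I^2}{M},\qquad n'=3^dn,\qquad \zeta=\frac{3^{-d}}4,\qquad \kappa=\frac{\zeta^2}{1568\,\varepsilon}.
$$

By (2.4), we can assume that $\kappa\ge8n'$.

### 3.1 The Path Integral

*Proof of Lemma 2.2.* We use the Feynman–Kac formula in the ionic variables, which extends to matrix potentials by the Trotter formula, cf. [Sim79]. It expresses the trace of a product of factors $e^{-sH}$, bounded functions of $q$ and electronic operators as a $\mathcal W$-integral. The integrand is the corresponding trace over $\mathcal F\otimes\mathcal F$ along the loop. The integral converges absolutely by Hypothesis A.

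Along a fixed loop, the evolution on the first factor $\mathcal F$ is the second quantization of $u(\tau)$. On the second factor it is the complex conjugate. The second quantization of $B$ has trace $\det(1+B)$, so that $Z=\int|\det(1+B)|^2d\mathcal W$.

Now insert operators $c_{a_i}$ at times $\tau_i$ and $c^*_{b_j}$ at times $\sigma_j$ into the trace over $\mathcal F$. At equal times, creation operators stand on the left. By Wick's theorem, the result is

$$
\pm\det(1+B)\,\det\big[G(\tau_i,\sigma_j)_{a_ib_j}\big]\tag{3.1}
$$

whenever $\det(1+B)\ne0$, see [BSS81]. Finally, $H$ conserves the number of electrons of each spin. A monomial which also conserves these numbers is, up to a sign, a tensor product of two monomials. Applying (3.1) to both proves the formula. ∎

### 3.2 Large Displacements

We first show that the ions move no faster than free particles, even when the measure is weighted by a squared minor.

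**Lemma 3.1.** *Let $S\subset\Lambda$. For $z\in S$, let $[s_z,s_z']\subset[0,1]$, $\theta_z\in\mathbb R$ and $f_z(q)=\langle w_z,K_z(q)w_z\rangle$ with a unit vector $w_z$. Then every minor satisfies*

$$
\mathbb E\Big[|\mathfrak m|^2\exp\sum_{z\in S}\theta_z\big(f_z(q_{s'_z})-f_z(q_{s_z})\big)\Big]\le\exp\Big(\frac\varepsilon2\sum_{z\in S}\theta_z^2\,(s_z'-s_z)\Big).
$$

*In particular, $\|\mathfrak m\|_{\mathbb P}\le1$.*

*Proof.* Choose a partition $0=r_0<\dots<r_p=1$ which contains all $s_z,s_z'$ and all times occurring in $\mathfrak m$. Let $S_i$ be the set of $z\in S$ with $[r_{i-1},r_i]\subset[s_z,s'_z]$, and put $\Phi_i=\sum_{z\in S_i}\theta_zf_z$. The exponent on the left equals $\sum_i(\Phi_i(q_{r_i})-\Phi_i(q_{r_{i-1}}))$. By Hypothesis A and the Cauchy–Schwarz inequality,

$$
\operatorname{Lip}(\Phi_i)^2\le I^2\sum_{z\in S_i}\theta_z^2 .
$$

By Fatou's lemma, it suffices to prove the bound with each $\Phi_i$ truncated at a finite height. This does not increase the Lipschitz constants.

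Insert the operators of (3.1) into both factors $\mathcal F$. The resulting trace along the loop is nonnegative, and equals $|\det(1+B)|^2|\mathfrak m|^2$ when $\det(1+B)\ne0$. Hence the expectation is at most

$$
Z^{-1}\operatorname{tr}\Big(O_p\,e^{\Phi_p}e^{-(r_p-r_{p-1})H}e^{-\Phi_p}\,O_{p-1}\cdots O_1\,e^{\Phi_1}e^{-r_1H}e^{-\Phi_1}O_0\Big).
$$

The $O_i$ are products of operators $c_a\otimes c_a$ and $c_b^*\otimes c_b^*$, so their norms are at most one. The claim follows from Lemma A.1. ∎

For a loop $q$ and $z\in\Lambda$, we define

$$
\xi_z(\tau)=K_z(q_\tau)-K_z(q_0),\qquad N_z=\min\Big\{N\in\mathbb N_0:\ \sup_\tau\|\xi_z(\tau)\|\le\zeta(2N+1)\Big\}.
$$

**Proposition 3.2.** *Let $S\subset\Lambda$ and $\bar N_z\in\mathbb N_0$ for $z\in S$. Then every minor satisfies*

$$
\Big\|\mathfrak m\prod_{z\in S}\mathbf 1_{\{N_z=\bar N_z\}}\Big\|_{\mathbb P}\le\prod_{z\in S}e^{-\kappa\bar N_z^2}.
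$$

*Proof.* We may assume that all $\bar N_z\ge1$. Then $N_z=\bar N_z$ implies $\sup_\tau\|\xi_z(\tau)\|>\zeta\bar N_z$.

An interval $[0,\tau]$ with dyadic endpoint is a union of dyadic intervals, at most one of each length $2^{-l}$, and $\sum_{l\ge0}2^{-l/4}<7$. By continuity, there is thus a dyadic interval of some length $2^{-l}$ over which the increment of $K_z(q_\tau)$ has norm larger than $\zeta\bar N_z2^{-l/4}/7$.

The unit sphere of the space spanned by the orbitals in $\Lambda_z$ has a $\frac14$-net of at most $9^{2n'}$ points. The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net [Ver18, Section 4.4]. Hence, for some sign and some $w$ in the net, the increment of $\pm\langle w,K_z(q_\tau)w\rangle$ exceeds

$$
h=\zeta\bar N_z2^{-l/4}/14 .
$$

Fix such a choice of interval, sign and vector for every $z\in S$. We apply Markov's inequality and Lemma 3.1 with $\theta_z=\pm2^lh/\varepsilon$. The integral of $|\mathfrak m|^2$ over the corresponding event is then bounded by a product over $z$ of the factors

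$$
e^{-2^lh^2/(2\varepsilon)}=e^{-4\kappa\bar N_z^22^{l/2}} .
$$

It remains to sum over all choices. Since $\kappa\ge8n'$, we have for each $z$

$$
2\cdot9^{2n'}\sum_{l\ge0}2^le^{-4\kappa\bar N_z^22^{l/2}}\le e^{-2\kappa\bar N_z^2}\cdot9^{2n'}e^{-\kappa}\cdot2\sum_{l\ge0}2^le^{-8\cdot2^{l/2}}\le e^{-2\kappa\bar N_z^2}.
$$

Taking the square root proves the statement. ∎

### 3.3 The Walk Expansion

We fix a loop with $\det(1+B)\neq0$ and work in $L^2([0,1];\mathfrak h)$. Let $e_m(\tau)=e^{i\pi(2m+1)\tau}$ for $m\in\mathbb Z$. Let $P_N$ be the projection onto the modes $-N\le m<N$, so that $P_0=0$. We split

$$
D=D_0+R+F,\qquad D_0=\partial_\tau+K(q_0),\qquad R=\sum_z\xi_z(1-P_{N_z}),\qquad F=\sum_z\xi_zP_{N_z}.
$$

The operator $F$ has finite rank. Indeed, let $\mathcal I$ be the set of triples $i=(z,m,a)$ with $-N_z\le m<N_z$ and $x(a)\in\Lambda_z$. We say that $i$ is located at $z$. Then

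$$
F=\sum_{i\in\mathcal I}u_iv_i^*,\qquad v_i=e_m\otimes\delta_a,\qquad u_i=\xi_zv_i .
$$

At most $2n'N_z$ elements of $\mathcal I$ are located at $z$.

A *row located at $x$* is either a functional $v_i^*$ with $i$ located at $x$, or the evaluation at a time $\tau$ and an orbital in the cell $x$. We write $\delta_{\sigma,b}$ for the point source at time $\sigma$ and orbital $b$, and put $\eta=1/(4\ell)$.

**Lemma 3.3.** *The operator $D_0+R$ has a bounded inverse $\Gamma$. If $\mathsf r$ is a row located at $x$ and $i\in\mathcal I$ is located at $z$, then*

$$
|\mathsf r\,\Gamma u_i|\le8N_z\,e^{-\eta|x-z|},\tag{3.2}
$$

$$
|\mathsf r\,\Gamma\delta_{\sigma,b}|\le C\sum_{y\in\Lambda}(1+N_y)\,e^{-\eta|x-y|-\eta|y-x(b)|}.\tag{3.3}
$$

*Proof.* Let $\phi$ be a real function on $\Lambda$ with Lipschitz constant at most $\eta$, and write $Y^\phi=e^\phi Ye^{-\phi}$. Since $e^{\eta s}-1\le\eta e^s$ for $s\ge0$, Hypothesis A and Schur's test give

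$$
\|K(q_0)^\phi-K(q_0)\|\le\eta t\le\tfrac12 .
$$

Let $X=D_0^{-1}$. Its kernel has the form $\pm e^{-sK(q_0)}(1+e^{-K(q_0)})^{-1}$ with $0\le s\le1$, and hence has norm at most one. The resolvent equation therefore yields

$$
\sup_{\tau,\sigma}\|X^\phi(\tau,\sigma)\|\le2.\tag{3.4}
$$

Let $\Omega$ multiply the mode $e_m$ by $\pi|2m+1|$. On this mode $X^\phi$ has norm at most $(\pi|2m+1|-\frac12)^{-1}$, so $\|\Omega X^\phi\|\le2$.

As $e^{2\eta}\le2$, the definition of $N_z$ gives

$$
\|\xi_z^\phi(1-P_{N_z})\Omega^{-1}\|\le2\zeta/\pi .
$$

The sets $\Lambda_z$ fall into $3^d$ families of mutually disjoint sets. Thus $\|R^\phi\Omega^{-1}\|\le1/(2\pi)$ and $\|R^\phi X^\phi\|\le\frac12$. In particular, $\Gamma=X(1+RX)^{-1}$ exists.

Take $\phi=-\eta|\cdot-x|$. By (3.4), $\mathsf r\,\Gamma e^{-\phi}$ is a functional on $L^2$ of norm at most $4e^\eta$. Hence

$$
|\mathsf r\,\Gamma f|\le8e^{-\eta|x-y|}\|f\|\qquad\text{if $f$ is supported in }\Lambda_y.\tag{3.5}
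$$

This proves (3.2), because $\|u_i\|\le\zeta(2N_z+1)\le N_z$ when $N_z\ge1$.

For (3.3), we use

$$
\mathsf r\,\Gamma\delta_{\sigma,b}=\mathsf r\,X\delta_{\sigma,b}-\sum_y\mathsf r\,\Gamma\,\xi_y(1-P_{N_y})X\delta_{\sigma,b}.
$$

By (3.4), the first term is at most $4e^{-\eta|x-x(b)|}$ in modulus. By the same bound, the restriction of $X\delta_{\sigma,b}$ to $\Lambda_y$ has $L^2$-norm at most $4e^{-\eta|y-x(b)|}$. We conclude with (3.5) and $\|\xi_y\|\le1+N_y$. ∎

The differences $\Gamma-X$ and $G-X$ have the form $XYX$ with $Y$ bounded, so their kernels are continuous. The operator identities below may therefore be evaluated on rows and point sources.

*Proof of Theorem 2.3.* The first claim is contained in Lemma 3.1. For the second, let $\mathsf r_1,\dots,\mathsf r_k$ be the evaluations at $(\tau_i,a_i)$, and put $\chi_j=\delta_{\sigma_j,b_j}$.

*Step 1: Expansion.* Let $\mathsf u$ and $\mathsf v$ be the operators with columns $u_i$ and $v_i$, and let $A=1+\mathsf v^*\Gamma\mathsf u$. Since $D=\Gamma^{-1}+\mathsf u\mathsf v^*$ is invertible, so is $A$, and

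$$
G=\Gamma-\Gamma\mathsf uA^{-1}\mathsf v^*\Gamma,\qquad G\mathsf u=\Gamma\mathsf uA^{-1},\qquad \mathsf v^*G=A^{-1}\mathsf v^*\Gamma,\qquad \mathsf v^*G\mathsf u=1-A^{-1}.
$$

We apply Lemma B.1 to

$$
L=\begin{pmatrix}\mathsf r\,\Gamma\chi&\mathsf r\,\Gamma\mathsf u\\ \mathsf v^*\Gamma\chi&A\end{pmatrix},\qquad\text{for which}\qquad L'=\begin{pmatrix}\mathsf r\,G\chi&\mathsf r\,G\mathsf u\\ \mathsf v^*G\chi&\mathsf v^*G\mathsf u\end{pmatrix}.
$$

The upper left block of $L'$ has determinant $\mathfrak m$. Let $\gamma=(i_1,\dots,i_p)$, $p\ge0$, run over the sequences of distinct elements of $\mathcal I$, and let $z_1,\dots,z_p$ be their locations. For $y\in\Lambda$ and $1\le j\le k$, let $d(\gamma,y,j)$ be the length of the path $x(a_1),z_1,\dots,z_p,y,x(b_j)$. Then $d(\gamma,y,j)\ge r$. Lemmas B.1 and 3.3 give

$$
|\mathfrak m|\le C\sum_{j,\gamma,y}e^{-\eta\,d(\gamma,y,j)}\,(1+N_y)\prod_{h=1}^p(8N_{z_h})\sum_{\gamma'\subset\gamma}|\det L'_{j,\gamma'}|.\tag{3.6}
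$$

We now regard this as a sum over all sequences of distinct triples $(z,m,a)$ with $m\in\mathbb Z$ and $x(a)\in\Lambda_z$. Each term is multiplied by the indicator of the event $\gamma\subset\mathcal I$.

*Step 2: Estimate of one term.* Fix $j,\gamma,y$, and put $S=\{z_1,\dots,z_p\}$. We decompose according to the values $\bar N_z$ of $N_z$ for $z\in S\cup\{y\}$. These values determine whether $\gamma\subset\mathcal I$. Let $\mathcal A$ be the event that they are attained.

A row $v_i^*$ is a time integral of evaluations with coefficients of modulus one. A column $u_i$ located at $z$ is a time integral of sums of at most $n'$ point sources. On $\mathcal A$, their coefficients are bounded by $\zeta(2\bar N_z+1)$, and $n'\zeta(2\bar N_z+1)\le n\bar N_z$. By multilinearity, $|\det L'_{j,\gamma'}|$ is thus bounded on $\mathcal A$ by a deterministic combination of moduli of minors, of total weight at most $\prod_{i_h\in\gamma'}n\bar N_{z_h}$. Minkowski's inequality and Proposition 3.2 yield

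$$
\Big\|\mathbf 1_{\mathcal A}\sum_{\gamma'\subset\gamma}|\det L'_{j,\gamma'}|\Big\|_{\mathbb P}\le\prod_{h=1}^p(2n\bar N_{z_h})\prod_{z\in S\cup\{y\}}e^{-\kappa\bar N_z^2}.\tag{3.7}
$$

The sequence $\gamma$ has at most $2n'\bar N_z$ elements located at $z$. Therefore

$$
\prod_{z\in S}e^{-\kappa\bar N_z^2/2}\le\prod_{h=1}^pe^{-\kappa\bar N_{z_h}/(4n')}.
$$

For $i=(z,m,a)$, let $N(i)=|m+\frac12|+\frac12$. This is the least value of $N_z$ for which $i\in\mathcal I$. Collecting the factors in (3.6) and (3.7), each element $i$ of $\gamma$ contributes at most

$$
16n\bar N_z^2\,e^{-\kappa\bar N_z/(4n')}\le16n\,e^{-\kappa N(i)/(8n')}=:\omega(i).
$$

Here we used $\kappa\ge8n'$ and $N^2e^{-N}\le1$. The unused factors $e^{-\kappa\bar N_z^2/2}$ control the sum over the values $\bar N_z$, since

$$
\sum_{N\ge1}e^{-\kappa N^2/2}\le1,\qquad\sum_{N\ge0}(1+N)e^{-\kappa N^2/2}\le2 .
$$

Consequently, the term $(j,\gamma,y)$ of (3.6) has norm at most $Ce^{-\eta\,d(\gamma,y,j)}\prod_{i\in\gamma}\omega(i)$.

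*Step 3: Summation.* We use $e^{-\eta d}\le e^{-\eta r/2}e^{-\eta d/2}$ and drop the requirement that the elements of $\gamma$ be distinct. For every $x$,

$$
\sum_{i=(z,m,a)}e^{-\eta|x-z|/2}\,\omega(i)\le Cn^2\ell^d\,e^{-\kappa/(8n')} .
$$

By (2.4), the right side is at most $\frac12$ if $C_0$ is large enough. The sum over $y$ gives a factor $C\ell^d$, and the sum over $j$ a factor $k$. Hence

$$
\|\mathfrak m\|_{\mathbb P}\le Ck\,\ell^d\,e^{-\eta r/2}\sum_{p\ge0}2^{-p},
$$

which is the claim. ∎

## 4 Bound on the Critical Temperature

Consider a sequence of systems in growing volumes, all satisfying Hypothesis A with the same $d,n,I,t$ and the same mass $M$. Let $T_c$ be the supremum of the temperatures at which $\|\varrho^{(2)}\|$ is unbounded along the sequence, and zero if there are none. This definition covers long-range order as well as the slow power-law decay expected in two dimensions.

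**Theorem 4.1.** *With $T_*=(nI^2/M)^{1/3}$, we have*

$$
T_c\le C\,T_*\Big(\log\big(2n(1+t/T_*)\big)\Big)^{1/3}.
$$

*Proof.* Let $T$ exceed the right side, with $C\ge\max\{2,C_0^{1/3}\}$. Then $T\ge T_*$, so $\ell\le1+t/T_*$ and (2.4) holds. By Corollary 2.4, $\|\varrho^{(2)}\|$ is bounded uniformly in the volume. ∎

**Example 4.2.** In each of the following cases, $V$ is arbitrary subject to Hypothesis A. It may be anharmonic, have several wells or couple distant ions.

1. *Density couplings.* Let $n=1$, and let the on-site energy at $z$ be shifted by $\sum_y\alpha_{zy}q_y$. Then we can take $I=\|\alpha\|$, the operator norm, so long-range couplings are allowed.
2. *Bond couplings.* Let each nearest-neighbour hopping amplitude be a bounded Lipschitz function of the relative displacement of two ions. Then $I$ is at most $C$ times the Lipschitz constant.
3. *Matrix phonons.* In the model of [HCKB22, Section V], each cell carries a real symmetric $n\times n$ matrix $Q_z$, and $K_z=\alpha Q_z/\sqrt n$. We use the Hilbert–Schmidt norm on the ionic coordinates. Then $I=\alpha/\sqrt n$ and $T_*=(\alpha^2/M)^{1/3}$. Thus $T_c$ is bounded uniformly in the spring constant, and the bound grows only like $(\log n)^{1/3}$.

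**Remark 4.3.** The Hamiltonian $sH$ has parameters $(sI,M/s,st)$ and critical temperature $sT_c$. A change of the unit of length preserves $I^2/M$. At fixed $d$ and $n$, the optimal bound in terms of $I$ and $M$ alone must therefore be a multiple of $(I^2/M)^{1/3}$. In this sense the exponent in Theorem 4.1 cannot be improved, provided that some model in our class is superconducting. We do not prove such a lower bound, and we do not know whether the logarithm can be removed.

**Remark 4.4.** For a fixed material, Theorem 4.1 gives $T_c=O\big((M^{-1}\log M)^{1/3}\big)$ as $M\to\infty$. The expected isotope law for harmonic phonons is $M^{-1/2}$, as in [AD75, EKS18]. Our exponent results from the formula of Allen and Dynes if the density of states is replaced by $1/T$, its largest possible order of magnitude at temperature $T$. To reach $M^{-1/2}$ by our method, one would need to control the local density of states in the thermally distorted lattice. This remains open.

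## Appendix A. A Trace Inequality

The argument below is the one used for matrix exponentials in [Coh88].

**Lemma A.1.** *Let $s_1,\dots,s_p>0$ have sum one. Let $\Phi_1,\dots,\Phi_p$ be bounded real Lipschitz functions on $\mathbb R^\nu$, and let $O_0,\dots,O_p$ be contractions. Put $S_i=e^{\Phi_i}e^{-s_iH}e^{-\Phi_i}$. Then*

$$
\|O_pS_pO_{p-1}\cdots S_1O_0\|_1\le\exp\Big(\frac1{2M}\sum_is_i\operatorname{Lip}(\Phi_i)^2\Big)\operatorname{tr}e^{-H}.
$$

*Proof.* Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$, and let $h$ be its quadratic form. Fix a bounded real Lipschitz function $\Phi$, and put $c=\operatorname{Lip}(\Phi)^2/2M$ and $H_\Phi=e^\Phi He^{-\Phi}$. Multiplication by $e^{\pm\Phi}$ preserves the form domain. For $\psi$ in the domain of $H_\Phi$,

$$
\operatorname{Re}\langle\psi,H_\Phi\psi\rangle=h(\psi)-\frac1{2M}\big\||\nabla\Phi|\psi\big\|^2\ge h(\psi)-c\|\psi\|^2 .
$$

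Take linearly independent vectors $\psi_1,\dots,\psi_j$, and let $g(s)$ be the Gram determinant of their images under $e^{-sH_\Phi}$. For $s>0$, let $f_1,\dots,f_j$ be an orthonormal basis of the span of these images. By Ky Fan's minimum principle,

$$
\frac{d}{ds}\log g(s)=-2\sum_{l\le j}\operatorname{Re}\langle f_l,H_\Phi f_l\rangle\le-2\sum_{l\le j}(E_l-c).
$$

Thus the $j$-th exterior power of $e^{-sH_\Phi}$ has norm at most $\prod_{l\le j}e^{-s(E_l-c)}$.

Exterior powers are multiplicative. Hence, for every $j$, the product of the $j$ largest singular values of $O_pS_p\cdots S_1O_0$ is at most $\prod_{l\le j}e^{\bar c-E_l}$, where $\bar c=\sum_is_i\operatorname{Lip}(\Phi_i)^2/2M$. Such inequalities for products imply the corresponding inequalities for sums [Bha97, Chapter II]. Letting $j\to\infty$ proves the lemma. ∎

## Appendix B. Expansion of a Bordered Determinant

**Lemma B.1.** *Let $A$ be an invertible matrix indexed by a finite set $\mathcal I$, let $P$ be a $k\times k$ matrix, and put*

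$$
L=\begin{pmatrix}P&Q\\S&A\end{pmatrix},\qquad L'=\begin{pmatrix}P-QA^{-1}S&QA^{-1}\\A^{-1}S&1-A^{-1}\end{pmatrix}.
$$

*For $\gamma'\subset\mathcal I$, let $L'_{j,\gamma'}$ be the submatrix of $L'$ with rows $\{2,\dots,k\}\cup\gamma'$ and columns $(\{1,\dots,k\}\setminus\{j\})\cup\gamma'$. Then*

$$
|\det(P-QA^{-1}S)|\le\sum_{j=1}^k\sum_\gamma|L_{1i_1}L_{i_1i_2}\cdots L_{i_pj}|\sum_{\gamma'\subset\gamma}|\det L'_{j,\gamma'}| .
$$

*Here $\gamma=(i_1,\dots,i_p)$ runs over the sequences of distinct elements of $\mathcal I$. For $p=0$, the product is $L_{1j}$.*

*Proof.* We have $\det L=\det A\,\det(P-QA^{-1}S)$. Each permutation in the Leibniz formula for $\det L$ determines a chain $1\to i_1\to\dots\to i_p\to j$, stopped at its first return to $\{1,\dots,k\}$. Sum over the permutations with a given chain. Up to a sign, this gives $L_{1i_1}\cdots L_{i_pj}$ times the determinant $\Delta$ of $L$ with the rows $\{1\}\cup\gamma$ and the columns $\{j\}\cup\gamma$ deleted.

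Let $\hat P,\hat Q,\hat S$ arise from $P,Q,S$ by deleting row $1$ and column $j$. Let $E$ be the embedding of $\mathbb C^\gamma$ into $\mathbb C^{\mathcal I}$. Taking the Schur complement with respect to $A$, we find

$$
\Delta=\pm\det\begin{pmatrix}\hat P&\hat Q&0\\ \hat S&A&E\\0&E^{\mathsf T}&0\end{pmatrix}
=\pm\det A\,\det\begin{pmatrix}\hat P-\hat QA^{-1}\hat S&\hat QA^{-1}E\\E^{\mathsf T}A^{-1}\hat S&-E^{\mathsf T}A^{-1}E\end{pmatrix}.
$$

The last matrix is $L'_{j,\gamma}$ minus the identity on the indices in $\gamma$. Expanding in these diagonal entries gives $\Delta=\det A\sum_{\gamma'\subset\gamma}\pm\det L'_{j,\gamma'}$. Dividing by $\det A$ finishes the proof. ∎

## References

- [AD75] P. B. Allen, R. C. Dynes. Transition temperature of strong-coupled superconductors reanalyzed. *Phys. Rev. B* 12 (1975), 905.
- [And58] P. W. Anderson. Absence of diffusion in certain random lattices. *Phys. Rev.* 109 (1958), 1492.
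- [Bha97] R. Bhatia. *Matrix Analysis.* Springer, 1997.
- [BSS81] R. Blankenbecler, D. J. Scalapino, R. L. Sugar. Monte Carlo calculations of coupled boson-fermion systems. I. *Phys. Rev. D* 24 (1981), 2278.
- [CA72] M. L. Cohen, P. W. Anderson. Comments on the maximum superconducting transition temperature. *AIP Conf. Proc.* 4 (1972), 17.
- [Coh88] J. E. Cohen. Spectral inequalities for matrix exponentials. *Linear Algebra Appl.* 111 (1988), 25.
- [CT73] J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Commun. Math. Phys.* 34 (1973), 251.
- [DLS78] F. J. Dyson, E. H. Lieb, B. Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. *J. Stat. Phys.* 18 (1978), 335.
- [EKS18] I. Esterlis, S. A. Kivelson, D. J. Scalapino. A bound on the superconducting transition temperature. *npj Quantum Mater.* 3 (2018), 59.
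- [Fee48] E. Feenberg. A note on perturbation theory. *Phys. Rev.* 74 (1948), 206.
- [HCKB22] J. S. Hofmann, D. Chowdhury, S. A. Kivelson, E. Berg. Heuristic bounds on superconductivity and how to exceed them. *npj Quantum Mater.* 7 (2022), 83. arXiv:2105.09322.
- [HVR19] T. Hazra, N. Verma, M. Randeria. Bounds on the superconducting transition temperature: applications to twisted bilayer graphene and cold atoms. *Phys. Rev. X* 9 (2019), 031049.
- [KAY25] M. K.-H. Kiessling, B. L. Altshuler, E. A. Yuzbashyan. Bounds on $T_c$ in the Eliashberg theory of superconductivity, I–III. 2025.
- [KT92] T. Koma, H. Tasaki. Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models. *Phys. Rev. Lett.* 68 (1992), 3248.
- [McM68] W. L. McMillan. Transition temperature of strong-coupled superconductors. *Phys. Rev.* 167 (1968), 331.
- [Ren26] D. Rens. Sharp bounds on the Eliashberg critical temperature: a comparison principle, convexity in the spectrum, and the Kiessling-Altshuler-Yuzbashyan conjectures. arXiv:2611.20496.
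- [Sim79] B. Simon. *Functional Integration and Quantum Physics.* Academic Press, 1979.
- [Ver18] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
- [VW84] C. Vafa, E. Witten. Restrictions on symmetry breaking in vector-like gauge theories. *Nucl. Phys. B* 234 (1984), 173.
- [Wei83] D. Weingarten. Mass inequalities for quantum chromodynamics. *Phys. Rev. Lett.* 51 (1983), 1830.
- [Yan62] C. N. Yang. Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors. *Rev. Mod. Phys.* 34 (1962), 694.
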